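\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,euscript,tikz}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ss}{{\EuScript S}}
\newcommand{\pol}{{\EuScript K}}
\newcommand{\ball}{\overline{\EuScript B}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Polynomial images of a closed ball: a short proof]{A short proof of the Fernando--Ueno theorem on polynomial images of a closed ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14P10; Secondary: 41A10, 52B11.}
\keywords{Closed ball, polynomial image, convex polyhedron, analytic path, brick.}

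\begin{abstract}
Fernando and Ueno proved: {\em a finite union of $n$-dimensional compact convex polyhedra of $\R^n$ is a polynomial image of the closed unit ball of $\R^n$ exactly when any two of its points are joined inside it by an analytic path}. We give a short, self-contained proof. Its tools are Hermite interpolation, Weierstrass' theorem for continuous functions of one variable, and linear algebra. It needs no approximation of derivatives, no curve selection and no topological degree. The same method gives a short proof of their companion theorem on finite unions of $m$-bricks.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Write $\ball_m$ for the closed unit ball of $\R^m$. A set $\Ss\subset\R^n$ is a {\em polynomial image} of $X\subset\R^m$ if $\Ss=f(X)$ for some map $f:\R^m\to\R^n$ with polynomial components. It is {\em semialgebraic} if it is defined by a finite boolean combination of sign conditions on polynomials, and {\em connected by analytic paths} if any two of its points are the ends of an analytic path $[0,1]\to\Ss$. Interior, closure and boundary are denoted by $\Int$, $\cl$ and $\partial$.

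Kubjas, Parrilo and Sturmfels \cite[\S5, Prob.1]{kps} asked how to obtain a given convex polygon as a polynomial image of $\ball_3$. Their question led Fernando and Ueno to the following result, in which the dimension of the ball is the least possible.

\begin{thm}[{\cite[Thm.1.4]{fu}}]\label{main1}
For a finite union $\Ss\subset\R^n$ of compact convex polyhedra of dimension $n$, these two conditions are equivalent:
\begin{itemize}
\item[(i)] $\Ss$ is connected by analytic paths.
\item[(ii)] $\Ss$ is a polynomial image of $\ball_n$.
\end{itemize}
\end{thm}

The aim of this note is to give a simpler proof of Theorem \ref{main1}. The implication (ii) $\Longrightarrow$ (i) is immediate for a ball of any dimension, because a polynomial map sends segments to polynomial paths. As $\ball_{n+1}$ projects onto $\ball_n$, the variant \cite[Thm.1.3]{fu} for $\ball_{n+1}$ is a consequence. Our argument also covers the remaining main result of \cite{fu}, which allows more general pieces at the price of one extra variable.

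\begin{defn}[{\cite[Def.1.5]{fu}}]\label{brick}
An {\em $m$-brick} is an $n$-dimensional semialgebraic set $\Ss\subset\R^n$ that admits polynomial maps $H_t:\R^m\to\R^n$, $t\in[0,1]$, of bounded degree and with coefficients continuous in $t$, such that $H_0(\ball_m)=\Ss$, $H_t(\ball_m)\subset\Int(\Ss)$ for $0<t<1$, and $H_1$ is constant.
\end{defn}

\begin{thm}[{\cite[Thm.1.6]{fu}}]\label{main2}
For a finite union $\Ss\subset\R^n$ of $m$-bricks, these two conditions are equivalent:
\begin{itemize}
\item[(i)] $\Ss$ is connected by analytic paths.
\item[(ii)] $\Ss$ is a polynomial image of $\ball_{m+1}$.
\end{itemize}
\end{thm}

\subsection{State of the art}
We summarize the work closest to ours.

\vspace*{1mm}
\noindent{\em The original proof.} In \cite{fu} the set $\Ss$ is swept out by an $(n-1)$-simplex whose vertices move along polynomial paths. To build these paths, the polyhedra are ordered along a graph whose edges are polynomial arcs, called bridges. Further arcs are obtained by curve selection, the corners of the resulting route are smoothed, and the route is approximated in a ${\mathcal C}^\nu$ topology with prescribed jets \cite[Lem.3.1]{fu}. An iterated use of Rolle's theorem keeps the approximation inside $\Ss$, and the degree of a map between spheres shows that no point of $\Ss$ is missed.

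\vspace*{1mm}
\noindent{\em Polynomial paths.} Fernando \cite{f} gave a second proof of \cite[Lem.3.1]{fu}, with a simplified version for polyhedra. It keeps the bridges and the control of derivatives, and replaces the smoothing of corners by estimates for Bernstein polynomials. It also yields bounds on degrees, a question that we do not consider.

\vspace*{1mm}
\noindent{\em Nash images.} Carbone and Fernando \cite{cf1} showed that every $d$-dimensional compact semialgebraic set connected by analytic paths is the image of $\ball_d$ under a Nash (that is, analytic and semialgebraic) map, and gave another proof in \cite{cf2}. The maps need not be polynomial, so this does not imply Theorem \ref{main1}.

\subsection{Strategy of the proof}
Think of the moving simplex as an umbrella. It travels through $\Ss$ folded to a point, along the analytic paths supplied by the hypothesis. At suitable stops it opens onto a piece of a facet and folds again. We then make this piecewise analytic motion polynomial. Two observations keep the proof short.

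\vspace*{1mm}
\noindent{\em One inequality replaces the control of derivatives.} We only need the error at time $t$ to be at most a tolerance $\rho(t)$, which has finitely many zeros, each of finite order. After division by a polynomial with these zeros, this becomes a problem of uniform approximation (Lemma \ref{approx}). The corners of the route are harmless, since they occur where $\rho>0$. The given analytic paths can be used as they are, so no bridges or graph are needed.

\vspace*{1mm}
\noindent{\em A linear system replaces the topological degree.} Whether the moving simplex contains a point $y$ at time $t$ is decided by a system $A(t)x=y$. It suffices to look at the last time at which this system has a solution in the solid standard simplex (Lemma \ref{sweep}).

\vspace*{1mm}
In this way three short lemmas take the place of the fourteen auxiliary results of \cite[\S\S3--4]{fu}. From \cite{fu} we keep the moving simplex, the decomposition of a polyhedron into cones, and the use of paths in a space of polynomial maps. Lemma \ref{sweep} is a matrix form of \cite[Lem.4.4]{fu} with a weaker condition at the final time and a different proof. The invertibility step in that proof is a standard fact on $M$-matrices \cite[Ch.6]{bp}. Combining interpolation with approximation, as in Lemma \ref{approx}, is a classical device; see \cite[Ch.VI]{d} and \cite[Lem.3.4]{fu}. None of these results is assumed below.

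\subsection*{Structure of the article}
Section \ref{s2} replaces the ball by a cylinder or a prism. Section \ref{s3} contains the approximation argument. Theorem \ref{main1} is proved in Section \ref{s4} and Theorem \ref{main2} in Section \ref{s5}.

\section{Cylinders and prisms}\label{s2}

Inequalities between vectors are read coordinate by coordinate, and $e_1,\ldots,e_n$ is the standard basis of $\R^n$. The solid standard simplex and its facet opposite to the origin are
\begin{align*}
\Sigma&:=\{x\in\R^n:\ x\geq0,\ x_1+\cdots+x_n\leq1\},\\
\Delta&:=\{x\in\R^n:\ x\geq0,\ x_1+\cdots+x_n=1\}.
\end{align*}
The next statement is \cite[Lem.2.7, Cor.2.8]{fu}. Its proof becomes shorter if the cubic used there for the last variable is applied to both factors. By convention $\ball_0$ is a point.

\begin{lem}[Cylinder and prism]\label{prism}
Let $I$ be a compact interval. Then $\ball_m\times I$ is a polynomial image of $\ball_{m+1}$, and $\Delta\times I$ is a polynomial image of $\ball_n$.
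\end{lem}
\begin{proof}
We may take $I=[-1,1]=\ball_1$. As $\sin3\theta=3\sin\theta-4\sin^3\theta$, the cubic $3s-4s^3$ maps $[0,1]$ into $[-1,1]$ and $[0,\frac12]$ onto $[0,1]$. So, in any dimension, $g(x):=(3-4\|x\|^2)x$ maps both the unit ball and the ball of radius $\frac12$ onto the unit ball. Since
$$
\tfrac12\ball_m\times\tfrac12\ball_1\subset\ball_{m+1}\subset\ball_m\times\ball_1,
$$
the map $(x,t)\mapsto(g(x),g(t))$ sends $\ball_{m+1}$ onto $\ball_m\times\ball_1$. The second assertion follows because $x\mapsto(x_1^2,\ldots,x_{n-1}^2,1-\|x\|^2)$ sends $\ball_{n-1}$ onto $\Delta$.
\end{proof}

\section{Threading a polynomial path along given loops}\label{s3}

Fix a non-empty compact set $X\subset\R^m$ and an integer $d\geq0$. Let $V$ be the finite-dimensional space of restrictions to $X$ of polynomial maps $\R^m\to\R^n$ of degree $\leq d$, with the norm $\|P\|:=\max_{x\in X}\|P(x)\|$. We identify the points of $\R^n$ with the constant maps, and for $\Ss\subset\R^n$ we put
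$$
V_\Ss:=\{P\in V:\ P(X)\subset\Ss\}.
$$
A {\em polynomial path} in $V$ is a finite sum $\alpha(t)=\sum_jt^jP_j$ with $P_j\in V$. For such a path, $(x,t)\mapsto\alpha(t)(x)$ is the restriction of a polynomial map. Both theorems rest on the following result.

\begin{lem}[Threading]\label{thread}
Let $\Ss\subset\R^n$ be a compact semialgebraic set connected by analytic paths, let $\delta>0$ and let $k\geq1$ be an integer. Let $\beta_1,\ldots,\beta_r:[-1,1]\to V$ be analytic paths such that, for each $i$:
\begin{itemize}
\item[(a)] $\beta_i(-1)=\beta_i(1)$ is a constant map $c_i\in\R^n$.
\item[(b)] For each $t\in[-1,1]$, the closed ball of $V$ with center $\beta_i(t)$ and radius $\delta|t|^k$ is contained in $V_\Ss$.
\end{itemize}
Put $I:=[2,4r+2]$. Then there is a polynomial path $\alpha:I\to V_\Ss$ such that
\begin{equation}\label{close}
\|\alpha(4i+t)-\beta_i(t)\|\leq\delta|t|^k\quad\text{for $t\in[-1,1]$ and $i=1,\ldots,r$}.
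\end{equation}
\end{lem}

\subsection{Approximation with a vanishing tolerance}
One preliminary lemma is enough.

\begin{lem}\label{approx}
Let $I$ be a compact interval and let $\beta:I\to V$ and $\rho:I\to[0,\infty)$ be continuous. Suppose that, near each zero $\tau$ of $\rho$, the path $\beta$ is analytic and $\rho(t)\geq c|t-\tau|^N$ for some $c>0$ and some integer $N\geq1$. Then there is a polynomial path $\alpha$ with $\|\alpha(t)-\beta(t)\|\leq\rho(t)$ for all $t\in I$.
\end{lem}
\begin{proof}
The zeros of $\rho$ are isolated, so they form a finite set $Z$, and one exponent $N$ serves for all of them. Put $w(t):=\prod_{\tau\in Z}(t-\tau)^N$. The quotient $|w|/\rho$ is bounded near $Z$ by hypothesis, and elsewhere by compactness. Hence $|w|\leq C\rho$ on $I$ for some $C>0$.

By Hermite interpolation there is a polynomial path $p$ such that $\beta-p$ vanishes to order at least $N$ at each point of $Z$. Then $\beta=p+wu$ for a continuous map $u:I\to V$. By Weierstrass' theorem there is a polynomial path $q$ with $\|q-u\|\leq1/C$ on $I$. The path $\alpha:=p+wq$ satisfies $\|\alpha-\beta\|=|w|\,\|q-u\|\leq\rho$ on $I$.
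\end{proof}

\subsection{Proof of Lemma \ref{thread}}
We join the loops to a common base point and apply Lemma \ref{approx} once. Note that, as $\Ss$ is closed,
\begin{equation}\label{inside}
y\in\Ss,\quad\|z-y\|\leq\dist(y,\partial\Ss)\quad\Longrightarrow\quad z\in\Ss.
\end{equation}

\begin{proof}[Proof of Lemma \ref{thread}]
For $y\in\Ss$ put $\mu(y):=\min\{\delta,\dist(y,\partial\Ss)\}$. Let $h$ be the product of the non-zero polynomials in a description of $\Ss$. It vanishes on $\partial\Ss$, because the signs of all these polynomials are locally constant where $h\neq0$. As $h$ is bounded and Lipschitz on $\Ss$, there is $C>0$ with
\begin{equation}\label{lip}
|h(y)|\leq C\mu(y)\quad\text{for all $y\in\Ss$}.
\end{equation}
By (a) and (b), $\Ss$ contains the closed ball with center $c_i$ and radius $\delta$. Therefore $\mu(c_i)=\delta$, and there is a point $o\in\Ss$ with $h(o)\neq0$. Choose analytic paths $\gamma_i:[0,1]\to\Ss$ from $o$ to $c_i$. Define $\beta:I\to V$ and $\rho:I\to[0,\infty)$ by
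$$
\big(\beta(4i+t),\rho(4i+t)\big):=\begin{cases}
\big(\beta_i(t),\ \delta|t|^k\big)&\text{if $|t|\leq1$},\\[1mm]
\big(\gamma_i(2-|t|),\ \mu(\gamma_i(2-|t|))\big)&\text{if $1\leq|t|\leq2$},
\end{cases}
$$
for $i=1,\ldots,r$. The pieces take the common value $(c_i,\delta)$ at $4i\pm1$ and the common value $(o,\mu(o))$ at $4i\pm2$. So $\beta$ and $\rho$ are continuous, and $\rho>0$ at all these junctions.

Let $\tau$ be a zero of $\rho$. It is not a junction, so $\beta$ is analytic near $\tau$. If $\tau=4i$ for some $i$, then $\rho(t)=\delta|t-\tau|^k$ near $\tau$. Otherwise $\tau$ is interior to an interval on which $\beta$ runs along some $\gamma_i$. On that interval $\rho\geq|h\circ\beta|/C$ by \eqref{lip}. The analytic function $h\circ\beta$ is not identically zero there, since $h(o)\neq0$, so it vanishes to finite order at $\tau$.

Thus Lemma \ref{approx} provides a polynomial path $\alpha$ with $\|\alpha-\beta\|\leq\rho$ on $I$, which gives \eqref{close}. Finally, $\alpha(4i+t)\in V_\Ss$ by (b) when $|t|\leq1$, and by \eqref{inside} when $1\leq|t|\leq2$.
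\end{proof}

\section{Unions of convex polyhedra}\label{s4}

\subsection{Sweeping out a simplex}
The following sign condition forces a moving copy of $\Delta$ to pass through every point of $\Sigma$.

\begin{lem}[Sweeping]\label{sweep}
Let $A(t)=(a_{j\ell}(t))$, $t\in[0,1]$, be a continuous family of real $n\times n$ matrices whose off-diagonal entries are $\leq0$. Suppose that $A(0)$ is the identity and that all entries of $A(1)$ are $\leq0$. Then $\Sigma\subset\{A(t)x:\ x\in\Delta,\ t\in[0,1]\}$.
\end{lem}
\begin{proof}
The set on the right is compact, so it is enough to show that it contains each $y\in\Sigma$ with $y>0$. For such a point and any $t$,
\begin{equation}\label{pos}
x\geq0,\quad A(t)x=y\quad\Longrightarrow\quad x>0,
\end{equation}
because $x_j=0$ would give $y_j=\sum_{\ell\neq j}a_{j\ell}(t)x_\ell\leq0$.

The pairs $(x,t)\in\Sigma\times[0,1]$ with $A(t)x=y$ form a compact set, which contains $(y,0)$. Choose such a pair with $t$ maximal. We have $x>0$ by \eqref{pos}, and $t<1$ because $A(1)x\leq0$. Moreover, $A(t)$ is invertible. Otherwise the solutions $z$ of $A(t)z=y$ would include a line through $x$, and this line would meet the boundary of the orthant $\{z\geq0\}$, contrary to \eqref{pos}.

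If $x\notin\Delta$, then $x\in\Int(\Sigma)$. For $s$ slightly larger than $t$, the point $A(s)^{-1}y$ is then defined and lies in $\Sigma$, contrary to the maximality of $t$. Hence $x\in\Delta$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
We cut the polyhedra into cones and shrink the base of each cone to a point lying beyond its apex (Figure \ref{fig}). Going beyond the apex leaves room for the approximation error.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!45] (0,0) -- (4,0) -- (2,1.5) -- cycle;
\fill[blue!12] (2,1.5) -- (4.293,3.22) -- (3.6,4) -- (0.4,4) -- (-0.293,3.22) -- cycle;
\draw[line width=1.2pt] (0,0) -- (4,0) -- (5.2,2.2) -- (3.6,4) -- (0.4,4) -- (-1.2,2.2) -- cycle;
\draw[dashed] (0,0) -- (4.293,3.22);
\draw[dashed] (4,0) -- (-0.293,3.22);
\draw[fill=blue!30] (2,3) circle (0.6cm);
\draw[dotted,thick] (0,0) -- (2,3) -- (4,0);
\draw[red,thick] (0,0) -- (4,0);
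\draw[red,thick] (0.6,0.9) -- (3.4,0.9);
\draw[red,thick] (1.4,2.1) -- (2.6,2.1);
\fill (2,1.5) circle (1.8pt);
\fill[red] (2,3) circle (1.8pt);
\node at (2.45,1.5) {\small$b_i$};
\node at (2,3.28) {\small$c_i$};
\node at (2.95,3.3) {\small$B_i$};
\node at (2,0.42) {\small$T_i(\Sigma)$};
\node at (2,-0.35) {\small$T_i(\Delta)$};
\node at (-0.4,2) {\small$\pol_i$};
\end{tikzpicture}
\caption{Some positions of the moving simplex $\beta_i(t)(\Delta)$, in red.\label{fig}}
\end{figure}

\begin{proof}[Proof of Theorem \ref{main1}]
Only (i) $\Longrightarrow$ (ii) remains to be shown.

\noindent{\sc Step 1.} {\em The cones.} In each of the given polyhedra choose an interior point, and write each facet as a finite union of $(n-1)$-simplices. The cones over these simplices with apex at the chosen point cover the polyhedron. This gives affine bijections $T_1,\ldots,T_r$ of $\R^n$ and convex polyhedra $\pol_1,\ldots,\pol_r\subset\Ss$ (with repetitions) such that
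$$
\Ss=\bigcup_{i=1}^rT_i(\Sigma),\qquad T_i(\Sigma)\subset\pol_i,\qquad b_i:=T_i(0)\in\Int(\pol_i).
$$
By the last condition there are closed balls $B_i\subset\pol_i\cap T_i(\{x\leq0\})$, all of the same radius $\delta>0$. Let $c_i$ be the center of $B_i$.

\noindent{\sc Step 2.} {\em The polynomial map.} Take $X:=\Delta$ and $d:=1$ in Section \ref{s3}, so that $V$ is the space of affine maps $\Delta\to\R^n$. For $t\in[-1,1]$ define $\beta_i(t)\in V$ by
$$
\beta_i(t)(x):=(1-t^2)T_i(x)+t^2c_i.
$$
Then $\beta_i(\pm1)=c_i$. If $P\in V$ and $\|P-\beta_i(t)\|\leq\delta t^2$, then
\begin{equation}\label{key}
P(x)\in(1-t^2)T_i(x)+t^2B_i\quad\text{for all $x\in\Delta$},
\end{equation}
so $P(\Delta)\subset\pol_i\subset\Ss$ by convexity. Hence Lemma \ref{thread} applies with $k=2$ and provides a polynomial path $\alpha:I\to V_\Ss$ that satisfies \eqref{close}. The polynomial map $F(x,t):=\alpha(t)(x)$ sends $\Delta\times I$ into $\Ss$.

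\noindent{\sc Step 3.} {\em Surjectivity.} Fix $i$. For $t\in[0,1]$ let $A(t)$ be the matrix whose $j$th column is $T_i^{-1}(F(e_j,4i+t))$. Affine maps preserve convex combinations, so
$$
F(x,4i+t)=T_i(A(t)x)\quad\text{for all $x\in\Delta$}.
$$
For the same reason, \eqref{close} and \eqref{key} show that the $j$th column of $A(t)$ belongs to
$$
(1-t^2)e_j+t^2T_i^{-1}(B_i)\subset(1-t^2)e_j+t^2\{x\leq0\}.
$$
Thus $A(t)$ satisfies the hypotheses of Lemma \ref{sweep}, and $T_i(\Sigma)\subset F(\Delta\times I)$. As $i$ is arbitrary, $F(\Delta\times I)=\Ss$. By Lemma \ref{prism}, $\Ss$ is a polynomial image of $\ball_n$.
\end{proof}

\section{Unions of bricks}\label{s5}

Here no sweeping lemma is needed, because each brick is covered at a single instant. However, the family $H_t$ in Definition \ref{brick} is only continuous in $t$. As in \cite{fu}, we replace it by an arc obtained from curve selection. We use the Tarski--Seidenberg principle (sets defined by first order formulas are semialgebraic) and two other standard facts.
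\begin{itemize}
\item {\em Nash curve selection} \cite[Prop.8.1.13]{bcr}. If $\Omega\subset\R^N$ is semialgebraic and $P\in\cl(\Omega)$, there is an analytic semialgebraic path $\eta:[0,1]\to\R^N$ with $\eta(0)=P$ and $\eta((0,1])\subset\Omega$.
\item {\em \L ojasiewicz's inequality} \cite[Cor.2.6.7]{bcr}. If $\varphi:[0,1]\to\R$ is continuous, semialgebraic and positive on $(0,1]$, then $\varphi(s)\geq\delta s^\ell$ on $[0,1]$ for some $\delta>0$ and some integer $\ell\geq1$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main2}]
Again only (i) $\Longrightarrow$ (ii) needs a proof. Let $\Ss_1,\ldots,\Ss_r$ be the bricks and let $H_{i,t}$ be the corresponding families. Each $\Ss_i=H_{i,0}(\ball_m)$ is compact, so $\Ss$ is a compact semialgebraic set. In Section \ref{s3} take $X:=\ball_m$ and let $d$ bound the degrees of all the maps $H_{i,t}$.

The set $\Omega:=V_{\Int(\Ss)}$ is semialgebraic and contains $H_{i,t}$ for $0<t<1$, so $H_{i,0}\in\cl(\Omega)$. Choose analytic semialgebraic paths $\eta_i:[0,1]\to V$ with $\eta_i(0)=H_{i,0}$ and $\eta_i((0,1])\subset\Omega$. The function
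$$
\varphi(s):=\min\{\dist(\eta_i(s)(x),\partial\Ss):\ x\in\ball_m,\ 1\leq i\leq r\}
$$
is continuous, semialgebraic and positive on $(0,1]$, so $\varphi(s)\geq\delta s^\ell$ for some $\delta>0$ and $\ell\geq1$. Define analytic paths $\beta_i:[-1,1]\to V$ by
$$
\beta_i(t)(x):=\eta_i(t^2)\big((1-t^2)x\big).
$$
Both $\beta_i(-1)$ and $\beta_i(1)$ equal the constant $\eta_i(1)(0)$. Every point of $\beta_i(t)(\ball_m)\subset\eta_i(t^2)(\ball_m)$ lies in $\Ss$, at distance at least $\delta t^{2\ell}$ from $\partial\Ss$. In view of \eqref{inside}, Lemma \ref{thread} applies with $k=2\ell$. It provides a polynomial path $\alpha:I\to V_\Ss$ with $\alpha(4i)=\beta_i(0)=H_{i,0}$ for each $i$.

The polynomial map $(x,t)\mapsto\alpha(t)(x)$ therefore sends $\ball_m\times I$ into $\Ss$, and sends $\ball_m\times\{4i\}$ onto $\Ss_i$. Its image is $\Ss$, and Lemma \ref{prism} completes the proof.
\end{proof}

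\begin{thebibliography}{BCR}

\bibitem[BP]{bp} A. Berman, R.J. Plemmons: {\em Nonnegative matrices in the mathematical sciences}. Classics in Applied Mathematics {\bf 9}, SIAM, Philadelphia (1994).

\bibitem[BCR]{bcr} J. Bochnak, M. Coste, M.-F. Roy: {\em Real algebraic geometry}. Ergeb. Math. Grenzgeb. (3) {\bf 36}, Springer, Berlin (1998).

\bibitem[CF1]{cf1} A. Carbone, J.F. Fernando: Surjective Nash maps between semialgebraic sets. {\em Adv. Math.} {\bf 438} (2024), 109288.

\bibitem[CF2]{cf2} A. Carbone, J.F. Fernando: Applications of the Nash double of a Nash manifold with corners. arXiv:2601.18515 (2026).

\bibitem[D]{d} P.J. Davis: {\em Interpolation and approximation}. Blaisdell, New York (1963).

\bibitem[F]{f} J.F. Fernando: On a Nash curve selection lemma through finitely many points. arXiv:2504.03348 (2025).

\bibitem[FU]{fu} J.F. Fernando, C. Ueno: On polynomial images of a closed ball. arXiv:2401.12579 (2024).

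\bibitem[KPS]{kps} K. Kubjas, P.A. Parrilo, B. Sturmfels: How to flatten a soccer ball. arXiv:1606.02253 (2016).

\end{thebibliography}

\end{document}
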